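\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\db}{\bar\partial}

\newtheorem{thm}{\bf Theorem}
\newtheorem{coro}{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}{\bf Lemma}

\begin{document}
\title{Gevrey and Carleman algebras of analytic functions and their closed ideals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed ideal of an analytic Gevrey class on the disk is determined by its inner factor and its boundary zeros. The same holds in a wide family of Carleman classes, in Banach algebras of Gevrey type, and for the invariant subspaces of the shift with weight $\exp(n^\gamma)$, $0<\gamma\le 1/2$.
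\end{abstract}

\maketitle

\section{\bf Introduction.}

Let $A^\infty$ be the algebra of functions analytic in the unit disk $\D$ whose derivatives all extend continuously to the unit circle $\T$. For $f\in A^\infty$ and $\xi\in\T$, let $\nu_f(\xi)\in\{0,1,\dots,\infty\}$ be the order of vanishing of $f$ at $\xi$. We call $f$ \emph{flat} at $\xi$ if $\nu_f(\xi)=\infty$. The inner factor of $f\neq0$ is denoted by $U_f$.

Let $\cA$ be a topological algebra continuously embedded in $A^\infty$. An inner function $U$ and a map $\nu:\T\to\{0,1,\dots,\infty\}$ define the closed ideal
$$\cI(\nu,U):=\{f\in\cA\ :\ \nu_f\ge\nu\text{ on }\T\text{ and } f/U\in H^\infty\}.$$
Given a closed ideal $\cI\ne\{0\}$, put $\nu_\cI:=\min_{f\in\cI}\nu_f$, and let $U_\cI$ be the greatest common divisor of the $U_f$, $f\in\cI\setminus\{0\}$. The ideal is \emph{standard} if $\cI=\cI(\nu_\cI,U_\cI)$.

This notion goes back to the Beurling--Rudin theorem on the disk algebra. Taylor and Williams \cite{TW} proved that all closed ideals of $A^\infty$ are standard. Analogous theorems hold in many algebras of finite smoothness, see \cite{Kor1,Kor2,Shi,Bou}, and \cite{AZ} for countable hulls. Such a description is not automatic. It fails for absolutely convergent Taylor series \cite{ESZ}. In the Dirichlet space, two continuous outer functions with the same zeros may generate different invariant subspaces, as Malman \cite{Mal} showed following the disproof of the Brown--Shields conjecture \cite{CFG}.

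We are concerned with algebras smaller than $A^\infty$. The basic example is the analytic Gevrey class
$$G_\alpha:=\{f\in A^\infty\ :\ \|f^{(k)}\|_\infty\le CR^k\,k!^{1+1/\alpha}\text{ for some }C,R\text{ and all }k\},$$
which contains nonzero functions with flat points exactly when $0<\alpha<1$. Hru\v{s}\v{c}\"ev \cite{Hru} characterized the sets on which such a function can be flat. The question whether every closed ideal of $G_\alpha$ is standard was raised by Bruna \cite{Bru}, and to our knowledge it has remained open. The results known to us on algebras with weights of faster than polynomial growth restrict the hull, typically to a single point; see for instance \cite{Dom2,Atz}. We answer the question affirmatively, with no condition on the hull.

Let $(t_k)_{k\ge1}$ be positive numbers, and set
$$m_0:=1,\qquad m_k:=(t_1\cdots t_k)^{-1},\qquad M_k:=k!\,m_k.$$
We always assume that
\begin{equation}\label{H1}
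k^at_k\ \text{ is nonincreasing for large $k$, for some }a>0.
\end{equation}
For $R>0$, let $A_R$ be the Banach algebra of all $f\in A^\infty$ with
$$\|f\|_{A_R}:=\sum_{k\ge0}\frac{\|f^{(k)}\|_\infty}{R^kM_k}<\infty .$$
The Carleman classes of Roumieu and Beurling type are $A\{M\}:=\bigcup_RA_R$ and $A(M):=\bigcap_RA_R$, with their locally convex inductive and projective limit topologies. They are stable under differentiation when
\begin{equation}\label{H2}
\inf_{k\ge1}t_k^{1/k}>0.
\end{equation}

\begin{thm}\label{main1}
Assume \eqref{H1} and \eqref{H2}. Then every nonzero closed ideal of $A\{M\}$, and of $A(M)$, is standard. In particular this holds in $G_\alpha$ for every $\alpha>0$.
\end{thm}

The class $G_\alpha$ corresponds to $t_k=k^{-1/\alpha}$. The theorem also applies to much larger classes, such as those with $M_k=q^{k^2}$, $q>1$.

The description survives when the constant $R$ is frozen, although no loss in the estimates can then be absorbed by changing $R$. For $1\le p\le\infty$ and $1\le q<\infty$, let $H^{p,q}(M)$ be the space of all $f\in A^\infty$ with
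$$\|f\|:=\Big(\sum_{k\ge0}\big(\|f^{(k)}\|_p/M_k\big)^q\Big)^{1/q}<\infty,$$
where $\|\cdot\|_p$ is the norm of $L^p(\T)$. We strengthen \eqref{H2} to
\begin{equation}\label{H3}
\sup_{k\ge1}\ k\log(t_k/t_{k+1})<\infty,
\end{equation}
a condition satisfied by all Gevrey sequences. Then $H^{p,q}(M)$ is a Banach algebra under an equivalent norm. For $p=\infty$ and $q=1$ it is the algebra of Dales and Davie \cite{DD} on the closed disk.

\begin{thm}\label{main2}
Assume \eqref{H1} and \eqref{H3}. Then every nonzero closed ideal of $H^{p,q}(M)$ is standard.
\end{thm}

Taking $p=q=2$, we obtain an analogue for subexponential weights of Korenblum's theorem \cite{Kor2} on weighted shifts.

\begin{coro}\label{corol}
Let $\beta_n:=(n+1)^s\exp(cn^\gamma)$, where $0<\gamma\le1/2$, $c>0$ and $s$ is real. Let $H^2(\beta)$ be the Hilbert space of power series with $\sum|\widehat f(n)|^2\beta_n^2<\infty$. Every nonzero closed subspace of $H^2(\beta)$ invariant under multiplication by $z$ has the form $\cI(\nu,U)$. In particular, $h$ lies in the invariant subspace generated by $f\ne0$ if and only if $h/U_f\in H^\infty$ and $\nu_h\ge\nu_f$.
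\end{coro}

Our plan has a parallel in the work of Bouya and Zarrabi \cite{BZ} on big Lipschitz algebras. To place a function in an ideal, they first place there its product with an outer function. They then cancel the outer function by means of Korenblum's truncated outer functions, which act as an approximate identity on functions that are small near the hull. We carry out both steps in dual form. For the cancellation we extend a function flat on $E\subset\T$ to the plane so that it vanishes on the rays
$$\Gamma_E:=\{r\xi\ :\ r\ge1,\ \xi\in E\}.$$
The truncated outer functions are then taken on a disk slit along $\Gamma_E$, where no estimate of their derivatives is needed. They remove singularities of polynomial growth, which is what Theorem \ref{main2} requires.

The reduction to polynomial growth, and to boundedness in the case of Theorem \ref{main1}, rests on the following Phragm\'en--Lindel\"of principle. We write $\D_e:=\{|z|>1\}$, $y=y(z):=|z|-1$ and $d=d(z):=\operatorname{dist}(z,E)$. The Poisson integral in $\D$ is denoted by $\cP$, and $X\lesssim Y$ means $X\le CY$ for a constant $C$.

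\begin{thm}\label{main3}
Let $\phi:(0,\infty)\to[1,\infty)$ be continuous, nonincreasing and unbounded, with $\phi(t/2)\lesssim\phi(t)$. Let $E\subset\T$ be a nonempty closed set of measure zero. Let $\Sigma$ be a relatively closed subset of $\D_e$ containing $\Gamma_E\setminus E$ and $\{|z|\ge2\}$. Suppose that there is a continuous function $V:\C\to[1,+\infty]$, not identically $+\infty$ in $\D$, such that
\begin{itemize}
\item[(a)] $V\gtrsim\phi(d)$ on $\{|z|\ge1\}\setminus E$;
\item[(b)] $V\lesssim\phi(y)$ on $\D_e$, and $V\gtrsim\phi(y)$ on $\Sigma$;
\item[(c)] $V$ is superharmonic on the open set $O:=\{V<\infty\}\setminus\Sigma$.
\end{itemize}
Let $u\ge0$ be continuous and subharmonic on $\C\setminus E$, and integrable on $\T$. If
$$u=0\ \text{ on }\Sigma,\qquad u\lesssim\phi(y)\ \text{ on }\D_e,\qquad u\le\cP[u]\ \text{ on }\D,$$
then $u\equiv0$.
\end{thm}

Section \ref{s2} derives Theorems \ref{main1} and \ref{main2} and Corollary \ref{corol} from two propositions. Section \ref{s3} contains the extension and approximation lemmas. The propositions are proved in Sections \ref{s4} and \ref{s5}, and Theorem \ref{main3} in Section \ref{s6}, which is independent of the others. Standard facts on Hardy spaces and potential theory are taken from \cite{Dur,Ran}.

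\section{\bf Proofs of Theorems \ref{main1} and \ref{main2} and Corollary \ref{corol}.}\label{s2}

From now on $\cA$ is an algebra from Theorem \ref{main1} (the \emph{Carleman case}) or from Theorem \ref{main2} (the \emph{Banach case}). For a continuous linear functional $\ell$ on $\cA$ and $f\in\cA$, set
$$\Phi_f(\lambda):=\ell\Big(\frac{f}{\lambda-z}\Big),\qquad\lambda\in\D_e.$$
This function is analytic, and $\lambda\Phi_f(\lambda)\to\ell(f)$ as $\lambda\to\infty$. The Smirnov class $N^+$ consists of the quotients of bounded analytic functions in $\D$ with outer denominator. Our first proposition cancels such a denominator.

\begin{prop}\label{cancel}
Let $h\in\cA\setminus\{0\}$ be flat on a closed set $E\subset\T$. Suppose that $\Phi_h$ has an analytic extension to $\C\setminus E$ whose restriction to $\D$ is in $N^+$. Then $\ell(h)=0$.
\end{prop}

The second one takes care of the inner factor and of the zeros of finite order.

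\begin{prop}\label{contin}
Suppose that $\ell$ annihilates a closed ideal $\cI\neq\{0\}$, and let $E:=\{\xi\in\T:\nu_\cI(\xi)=\infty\}$. For every $h\in\cI(\nu_\cI,U_\cI)$, the function $\Phi_h$ has an analytic extension to $\C\setminus E$ whose restriction to $\D$ is in $N^+$.
\end{prop}

\subsection*{\it Proof of Theorems \ref{main1} and \ref{main2}}
Clearly $\cI\subset\cI(\nu_\cI,U_\cI)$. Any $h\in\cI(\nu_\cI,U_\cI)$ is flat on the closed set $\{\nu_\cI=\infty\}$. By the two propositions, every continuous functional that annihilates $\cI$ annihilates $h$. The Hahn--Banach theorem gives $h\in\cI$. \qed

\subsection*{\it Proof of Corollary \ref{corol}}
Let $M_k:=R^{-k}k!^{1/\gamma}(k+1)^\tau$, with $R>0$ and $\tau$ real. Then $\log(t_k/t_{k+1})=(1/\gamma-1)/k+O(k^{-2})$, so \eqref{H1} and \eqref{H3} hold. The monomials are orthogonal in $H^{2,2}(M)$. With $x:=(Rn)^\gamma$, $n\ge1$, Stirling's formula gives
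$$\|z^n\|^2=\sum_{k\le n}\Big(\frac{n!}{(n-k)!\,M_k}\Big)^2\le\sum_{k\ge0}\Big(\frac{x^k}{k!}\Big)^{2/\gamma}(k+1)^{-2\tau}\asymp e^{2x/\gamma}x^{\frac12-\frac1\gamma-2\tau}.$$
For large $n$, the terms with $|k-x|\le\sqrt x$ make up a fixed proportion of the last sum. For these terms $k^2\lesssim n$, so $n!/(n-k)!\gtrsim n^k$. Hence the reverse inequality also holds up to a constant.

Choose $R^\gamma=c\gamma$ and $\gamma/4-1/2-\gamma\tau=s$. Then $H^2(\beta)=H^{2,2}(M)$ with equivalent norms. Polynomials are dense in this algebra, so its closed invariant subspaces are ideals, and Theorem \ref{main2} applies. \qed

\section{\bf Extension and approximation lemmas.}\label{s3}

Changing finitely many $t_k$ does not change our algebras. After such a change, and after decreasing $a$, we may assume that $a\le1$, that $t_1\le1/2$, and that $k^at_k$ is nonincreasing for all $k\ge1$. We then call the sequence \emph{normalized}. Put $t_0:=1$, $N:=1+1/a$, and
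$$\omega(t):=\inf_{k\ge0}m_kt^k,\qquad \phi(t):=1+\log\frac1{\omega(t)}=1+\sum_{j\ge1}\log^+\frac{t_j}{t}.$$
The function $\omega$ is continuous and nondecreasing, and $\omega(t)=O(t^j)$ for every $j$. Moreover
\begin{equation}\label{band}
\omega(t)=m_kt^k\quad\text{and}\quad \frac{k+1}{t}\lesssim t^{-N},\qquad t_{k+1}\le t\le t_k.
\end{equation}
In particular $\phi(t)\lesssim t^{-N}$ for $t\le1$.

\begin{lem}\label{weights}
We have $\phi(t/2)\lesssim\phi(t)$, and
\begin{equation}\label{sum}
\sum_{j\ge0}\frac1{m_jt^{j+1}}\lesssim\frac{t^{-N}}{\omega(t)},\qquad 0<t\le1.
\end{equation}
If \eqref{H3} holds, there is $b>0$ such that $\phi(t)\gtrsim t^{-1/b}$ and
\begin{equation}\label{sup}
\|f^{(k)}\|_\infty\lesssim(k+1)^{b+1}M_k\|f\|,\qquad f\in H^{p,q}(M).
\end{equation}
In that case multiplication is continuous in $H^{p,q}(M)$. Polynomials are dense in $H^{p,q}(M)$ and in each $A_R$.
\end{lem}

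\begin{proof}
Choose an integer $Q$ with $Q^a\ge4$, so that $t_{Qj}\le t_j/4$. Let $k(t)$ be the number of $j\ge1$ with $t_j\ge t$. Then $k(t/2)\le Q(k(2t)+1)$ and $k(2t)\log2\le\phi(t)$. Hence
$$\phi(t/2)-\phi(t)\le k(t/2)\log 2\lesssim\phi(t).$$
For $t_{k+1}\le t\le t_k$, the numbers $\omega(t)/(m_jt^j)$ are at most $1$, and they decrease by a factor at least $4$ at each step once $j\ge Q(k+1)$. Their sum is $O(k+1)$, which gives \eqref{sum}.

Condition \eqref{H3} implies $t_k\gtrsim k^{-b}$ for some $b$. Thus $\phi(t)\gtrsim1+k(2t)\gtrsim t^{-1/b}$. Also \eqref{sup} follows from $\|f^{(k)}\|_\infty\lesssim\|f^{(k)}\|_p+\|f^{(k+1)}\|_p$. For $j\le k/2$,
$$\binom kj\frac{M_jM_{k-j}}{M_k}=\prod_{i=1}^j\frac{t_{k-j+i}}{t_i}\le2^{-aj}.$$
In each term of Leibniz's formula we estimate the derivative of lower order by \eqref{sup}. Convolution with the summable sequence $(j+1)^{b+1}2^{-aj}$ is bounded on $\ell^q$, so multiplication is continuous.

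Finally, in each of these spaces $f(r\,\cdot)\to f$ as $r\to1$ by dominated convergence, and the Taylor series of $f(r\,\cdot)$ converges in norm by Cauchy's estimates.
\end{proof}

For an integrable function $\mu$ with compact support, let
$$\cC\mu(\lambda):=\frac1\pi\int\frac{\mu(z)}{\lambda-z}\,dA(z),$$
so that $\db\,\cC\mu=\mu$. The next lemma is a version of Dyn'kin's pseudoanalytic extension \cite{Dyn}. What matters in the Banach case is that (i) and (iii) hold together, with no loss of smoothness.

\begin{lem}\label{ext}
Let $\ell$ be a continuous functional on $\cA$, let $g:=\Phi_1$, and let $f\in\cA$. In the Carleman case, replace $M_k$ by $R^kM_k$ for a suitable $R$ depending on $\ell$ and $f$, and normalize. Then $f$ has a Lipschitz extension $F$ to $\C$, vanishing for $|z|\ge2$, with the following properties.
\begin{itemize}
\item[(i)] If $f$ is flat at $\xi$, then $F(r\xi)=0$ for all $r\ge1$.
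\item[(ii)] For $0<y\le1$ we have $|g|\lesssim y^{-N}/\omega(y)$ and $|\db F|\lesssim y^s\omega(y)$. Here $s=N$ in the Carleman case, and $s\le0$ is a constant in the Banach case.
\item[(iii)] The function $\mu_f:=g\,\db F$, extended by zero to $\overline\D$, is integrable, and
\begin{equation}\label{pompeiu}
\Phi_f=Fg-\cC\mu_f\qquad\text{on }\D_e.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We first choose a Banach algebra $X$ containing $f$. In the Banach case let $X:=\cA$. In the Carleman case we arrange that $\ell$ is bounded for the norm of $A_1$ and that, for some $B\ge1$,
\begin{equation}\label{scale}
t_{k+1}\gtrsim B^{-k},\qquad f\in X:=A_{B^{-2N}}.
\end{equation}
For $A(M)$, rescale so that $\ell$ is bounded for the norm of $A_1$, normalize, and take $B$ from \eqref{H2}; then $\ell$ extends to $A_1$ by density. For $A\{M\}$, normalize, take $B$ from \eqref{H2}, choose $R_0\ge1$ with $f\in A_{R_0}$, and rescale with $R=R_0B^{2N}$. This preserves the normalization and the value of $a$.

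In all cases $|\ell(\cdot)|\lesssim\|\cdot\|_{A_1}$, so \eqref{sum} gives the bound on $g$.

\smallskip
\textit{Construction of $F$.} For $z\in\D_e$ put $\zeta:=z/|z|$ and
$$T_k(z):=\sum_{j\le k}\frac{f^{(j)}(\zeta)}{j!}(z-\zeta)^j,\qquad T_{-1}:=0.$$
Let $t_k':=t_{k+1}\big(1+\frac1{k+1}\big)^a\le\min(t_k,2t_{k+1})$. Let $\theta_k$ decrease linearly from $1$ to $0$ on $[t_{k+1},t_k']$ and vanish on $[t_k',t_k]$. Define
$$F:=(1-\theta_k(y))T_{k-1}+\theta_k(y)T_k,\qquad t_{k+1}\le y\le t_k,\quad k\ge0,$$
and $F:=0$ for $y\ge1$. This function is continuous on $\D_e$ and satisfies (i). We have
$$\db T_k=\frac{f^{(k+1)}(\zeta)}{k!}(z-\zeta)^k\,\db\zeta,\qquad|\theta_k'(y)|\lesssim\frac{k+1}y,$$
and $m_{k+1}y^{k+1}\le2\omega(y)$ wherever $\theta_k(y)\ne0$. Therefore
\begin{equation}\label{dbar}
|\db F(z)|\lesssim\frac{k+1}{y}\,\omega(y)\Big(\frac{|f^{(k)}(\zeta)|}{M_k}+\frac{|f^{(k+1)}(\zeta)|}{M_{k+1}}\Big),\qquad t_{k+1}<y<t_k.
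\end{equation}
By \eqref{band}, together with \eqref{scale} or \eqref{sup}, this yields $|\db F|\lesssim y^s\omega(y)\|f\|_X$. So (ii) holds.

The same computation bounds $|\partial F|$ by the right side of \eqref{dbar} plus
$$S(y):=\sum_{j=1}^k\frac{\|f^{(j)}\|_\infty}{(j-1)!}\,y^{j-1}\lesssim\sum_{j=1}^kj^{c}m_jy^{j-1},$$
where $c$ is a constant. The numbers $m_jy^j$ are nonincreasing for $j\le k$. So the terms with $j\ge j_0$ add up to at most $k^{c+1}m_{j_0}y^{j_0-1}$, which is bounded for a large fixed $j_0$ by \eqref{band}. Thus $S$ is bounded. Since also $|F(z)-f(\zeta)|\le yS(y)$ for $y\le t_1$, the function $F$ is a Lipschitz extension of $f$.

\smallskip
\textit{Integrability.} We claim that
\begin{equation}\label{L1}
\int|\mu_f|\,dA\lesssim\|f\|_X.
\end{equation}
In the Carleman case this follows from the pointwise bounds. In the Banach case the Hahn--Banach theorem gives
$$\ell(f)=\sum_{j\ge0}\frac1{M_j}\int_\T f^{(j)}d\sigma_j,\qquad g(\lambda)=\sum_{j\ge0}\frac1{m_j}\int_\T\frac{d\sigma_j(\xi)}{(\lambda-\xi)^{j+1}},$$
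with $(\|\sigma_j\|_{p'})_j\in\ell^{q'}$. Here $\sigma_j$ has a density in $L^{p'}$ if $p<\infty$, and is a measure, normed by its total variation, if $p=\infty$.

Since $|1+y-e^{it}|^2\ge y^2+4t^2/\pi^2$ for $|t|\le\pi$, the $L^1(\T)$ norm of $(1+y-\xi)^{-j-1}$ is $O(j^{-1/2}y^{-j})$ for $j\ge1$. For $j=0$ it is $O(1/y)$. Merging the terms $j=0$ and $j=1$, Young's inequality gives a nonnegative sequence $x^*\in\ell^{q'}$ with
$$\|g((1+y)\,\cdot)\|_{p'}\lesssim\sum_{j\ge1}\frac{x_j^*}{\sqrt j\,m_jy^j}.$$
Let $t_{k+1}\le y\le t_k$. The quotient $\omega(y)/(m_jy^j)$ is at most $\prod_{i=k+1}^j((k+1)/i)^a$ if $j>k$, and at most $\prod_{i=j+1}^k(i/k)^a$ if $j\le k$. Using $t\le e^{t-1}$, we get
$$\frac{\omega(y)}{\sqrt j\,m_jy^j}\lesssim K_{jk}:=\frac1{\sqrt j}\exp\Big(-\frac{a(j-k)^2}{2\max(j,k)}\Big).$$
The matrix $(K_{jk})$ has bounded row and column sums. Indeed, the entries with $k/2\le j\le2k$ give Gaussian sums of width $\sqrt j$, and the others are at most $e^{-a\max(j,k)/8}$. Hence it is bounded on $\ell^q$.

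By \eqref{H3}, $\int_{t_{k+1}}^{t_k}(k+1)\,dy/y\lesssim1$. With $x_k:=\|f^{(k)}\|_p/M_k$, estimate \eqref{dbar} and H\"older's inequality now give
$$\int|\mu_f|\,dA\lesssim\sum_{k\ge0}\sum_{j\ge1}K_{jk}\,x_j^*\,(x_k+x_{k+1})\lesssim\|f\|.$$

\smallskip
\textit{Proof of \eqref{pompeiu}.} If $f$ is a polynomial, then $F=f$ near $\overline\D$. For $r>1$ close to $1$,
$$\Phi_f(\lambda)=\frac1{2\pi i}\int_{|z|=r}\frac{F(z)g(z)}{\lambda-z}\,dz,$$
and \eqref{pompeiu} is the Cauchy--Pompeiu formula for $Fg$ on $\{|z|>r\}$. For general $f$, approximate by polynomials in $X$ and use \eqref{L1}. This gives \eqref{pompeiu} almost everywhere, and both sides are continuous on $\D_e$.
\end{proof}

We record a consequence. We have $F=\cC[\db F]$, and $|\db F|=O(y^j)$ for every $j$. Expanding the Cauchy kernel about $\xi\in\T$ gives, for every $j\ge0$,
$$F(z)-\sum_{i<j}\frac{f^{(i)}(\xi)}{i!}(z-\xi)^i=(z-\xi)^j\,\cC\big[(\cdot-\xi)^{-j}\db F\big](z).$$
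Hence, with an absolute constant $C$,
\begin{equation}\label{taylor}
\Big|F(z)-\sum_{i<j}\frac{f^{(i)}(\xi)}{i!}(z-\xi)^i\Big|\le C|z-\xi|^j\,\|y^{-j}\db F\|_{L^\infty(\D_e)},\qquad z\in\C.
\end{equation}

The last lemma of this section plays the part of \cite[Lemma 2]{BZ}.

\begin{lem}\label{approx}
Let $E\subset\T$ be closed and nonempty, with $d^{-\varepsilon}\in L^1(\T)$ for some $\varepsilon\in(0,1]$. Let $\Omega:=\{|z|<3\}\setminus\Gamma_E$ and $n>0$. There are analytic functions $\psi_j$ on $\Omega$ such that $|\psi_j|\le1$, $|\psi_j|\le C_jd^{\,n}$, and $\psi_j\to1$ pointwise.
\end{lem}

\begin{proof}
Let $\varphi:\D\to\Omega$ be conformal with $\varphi(0)=0$. As $\Omega$ is starlike, $\varphi/(z\varphi')$ has positive real part. As $\D\subset\Omega$, we have $|\varphi(z)|\ge|z|$. Hence $1/\varphi'\in H^{1/2}$. Put
$$\Delta(\xi):=\inf_{0\le r<1}d(\varphi(r\xi)),\qquad\xi\in\T.$$

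Let $\delta$ be small and $\eta:=\delta^{\varepsilon/2}$. By the Hardy--Littlewood maximal theorem, the set of $\xi$ with $\inf_r|\varphi'(r\xi)|<\eta$ has measure $O(\eta^{1/2})$. Take $\xi$ outside this set with $\Delta(\xi)<\delta$, and let $J_\xi:=\{r:d(\varphi(r\xi))<2\delta\}$. Then $\int_{J_\xi}|\varphi'(r\xi)|\,dr\ge\delta$. Koebe's theorem gives $(1-r)|\varphi'(r\xi)|\le8\delta$ on $J_\xi$, so $J_\xi\subset[1-8\delta/\eta,1)$. By the Cauchy--Schwarz inequality,
$$\int_{J_\xi}|\varphi'(r\xi)|^2\,r\,dr\gtrsim\delta\eta.$$
The integral of the left side over all such $\xi$ is at most the area of $\{d<2\delta\}$, which is $O(\delta^{1+\varepsilon})$. Consequently
$$|\{\Delta<\delta\}|\lesssim\eta^{1/2}+\delta^\varepsilon/\eta\lesssim\delta^{\varepsilon/4}.$$

Thus $W:=\log(1/\Delta)\ge0$ is integrable. The function $\log(1/d\circ\varphi)$ is subharmonic and bounded on each radius by $W$, so it is at most $\cP[W]$. Define $\psi_j$ by Korenblum's truncation
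$$\psi_j(\varphi(z)):=\exp\Big\{-\frac n{2\pi}\int_{\{W>j\}}\frac{\xi+z}{\xi-z}\,W(\xi)\,|d\xi|\Big\}.$$
Then $|\psi_j|\le1$, $\psi_j\to1$, and $|\psi_j\circ\varphi|\le e^{nj}e^{-n\cP[W]}\le e^{nj}(d\circ\varphi)^n$.
\end{proof}

\section{\bf Proof of Proposition \ref{cancel}.}\label{s4}

Let $\Phi$ be the extension of $\Phi_h$. If $E$ is empty, then $\Phi=0$ by Liouville's theorem, so we assume $E\ne\emptyset$. Since $h\ne0$, the set $E$ has measure zero. Let $H$ be the extension of $h$ given by Lemma \ref{ext}, and let $\mu:=\mu_h$.

\subsection{A growth estimate}
We build the function $V$ of Theorem \ref{main3} from $H$ itself. The factorization used below is the usual one for asymptotically holomorphic functions, see \cite{Vol,Bor}.

\begin{lem}\label{growth}
In the Carleman case $\Phi$ is bounded. In the Banach case $d^{-1/b}\in L^1(\T)$, and there is $n_1>0$ such that $|\Phi|\lesssim d^{-n_1}$ on $\{0<d\le1\}$.
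\end{lem}

\begin{proof}
Put $\rho:=C_0\min(y,1)^s\omega(y)$ on $\D_e$ and $\rho:=0$ on $\overline\D$, with $C_0$ so large that $|\db H|\le\rho$. The function $\rho$ is continuous. Fix an integer $i\ge\max(0,-s)$. Then $y^{-j}\rho\lesssim m_{i+j}$ for $0<y\le1$, uniformly in $j$. Applying \eqref{taylor} at the point of $E$ nearest to $z$, we get
$$|H|\lesssim\inf_{j\ge0}m_{i+j}d^{\,j}=d^{-i}\omega(d)\qquad\text{when }0<d\le t_i.$$
Since $\omega$ decays faster than any power and $y\le d$, it follows that
\begin{equation}\label{flat}
\max(|H|,\rho)\lesssim\omega(d)^{1/2}\qquad\text{on }\C\setminus E.
\end{equation}

Let $\tau:=\db H/H$ on the open set $\{|H|>\rho\}$, and $\tau:=0$ elsewhere. Then $|\tau|\le1$ and $\tau$ has compact support. So $v:=\cC\tau$ is bounded and continuous, and lies in $W^{1,2}_{\rm loc}$. By Weyl's lemma $G:=He^{-v}$ is analytic on $\{|H|>\rho\}$. With $L:=\exp\|v\|_\infty$ and a large constant $C_1$, define
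$$V:=C_1-\log\max(|G|,L\rho),\qquad\Sigma:=\{z\in\D_e\ :\ |G|\le L\rho\}.$$
We check the hypotheses of Theorem \ref{main3}. The set $\Sigma$ contains $\Gamma_E\setminus E$ and $\{|z|\ge2\}$, because $H$ vanishes there. Condition (a) follows from \eqref{flat}. Condition (b) holds because $C_1-\log(L\rho)\asymp\phi(y)$ on $\D_e$. On $O$ we have $|G|>L\rho$, hence $|H|>\rho$, and so $V=C_1-\log|G|$ is harmonic there. This is (c).

On $\Sigma$ we have $|H|\le L^2\rho$. By Lemma \ref{ext}(ii), both $|Hg|$ on $\Sigma$ and $|\mu|$ on $\D_e$ are $O(\min(y,1)^{s-N})$. The same bound holds for $\cC\mu$ on $\D_e$. In the Carleman case this is because $\mu$ is bounded. In the Banach case, split the integral into the disk of radius $y/2$ about the point and its complement, and use $\mu\in L^1$. Now \eqref{pompeiu} and Lemma \ref{weights} show that $\log^+|\Phi|\lesssim\phi(y)$ on $\D_e$, and that
$$|\Phi|\le C_2V^n\qquad\text{on }\Sigma.$$
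Here $C_2\ge1$; in the Carleman case $n=0$ and $V^0:=1$, while in the Banach case $n$ is a positive constant.

Set
$$u:=\log^+\frac{|\Phi|}{C_2V^n}\qquad\text{on }\C\setminus E.$$
This function is continuous and vanishes on $\Sigma$. It is clearly subharmonic if $n=0$. If $n>0$, the set $\{u>0\}$ lies in $O$, where $-\log V$ is subharmonic, so $u$ is again subharmonic. Also $u\le\log^+|\Phi|$. Since $\Phi\in N^+$, the functions $u(r\,\cdot)$, $r<1$, are uniformly integrable on $\T$. Hence $u\in L^1(\T)$ and $u\le\cP[u]$ in $\D$. Theorem \ref{main3} gives
$$|\Phi|\le C_2V^n\qquad\text{on }\C\setminus E,$$
which settles the Carleman case.

In the Banach case, $V\in L^1(\T)$ because $\log|h|\in L^1(\T)$. By (a), $d^{-1/b}\in L^1(\T)$. Smirnov's theorem gives $\Phi\in H^{1/n}$, so $|\Phi|\lesssim|y|^{-n}$ in $\D$. Outside the disk we use $V\lesssim\phi(y)$. Altogether $|\Phi|\lesssim|y|^{-n_1}$ for $|z|\le3$, with $n_1:=nN$. The mean of $\log(1/|y|)$ over a disk of radius $r\le1/2$ is at most $\log(1/r)+C$. The mean value inequality for $\log|\Phi|$ on the disk of radius $d(z)/2$ about $z$ completes the proof.
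\end{proof}

\subsection{Proof of Proposition \ref{cancel}}
In the Carleman case $\Phi$ is bounded and analytic off a compact set of length zero. By Painlev\'e's theorem it is entire. It vanishes at infinity, so $\Phi=0$ and $\ell(h)=0$.

In the Banach case, \eqref{pompeiu} gives $\ell(h)=-\frac1\pi\int\mu\,dA$. The function $\Psi:=\Phi+\cC\mu$ satisfies $\db\Psi=\mu$ on $\C\setminus E$. It equals $Hg$ on $\D_e$, so it vanishes for $|z|\ge2$. Let $\psi$ be one of the functions of Lemma \ref{approx}, with exponent $n_1+1$.

Let $\chi$ be a Lipschitz function on $[0,\infty)$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For small $\delta$ and $\varepsilon<\delta/8$, put $\chi_\delta:=\chi(d/\delta)$ and $\eta_\varepsilon:=\chi(\operatorname{dist}(\cdot,\Gamma_E)/\varepsilon)$. Integration by parts gives
$$\int\psi\chi_\delta\eta_\varepsilon\,\mu\,dA=-\int\psi\Psi\,\eta_\varepsilon\,\db\chi_\delta\,dA-\int\psi\Psi\,\chi_\delta\,\db\eta_\varepsilon\,dA.$$
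The last integrand is supported in $\{y\ge\delta/2\}$. There $\Psi=Hg$ is Lipschitz and vanishes on $\Gamma_E$. So this integrand is bounded independently of $\varepsilon$, and the area of its support tends to $0$ with $\varepsilon$. Letting $\varepsilon\to0$ and using Lemma \ref{growth}, we obtain
$$\Big|\int\psi\chi_\delta\,\mu\,dA\Big|\lesssim\frac1\delta\int_{\{\delta\le d\le2\delta\}}d^{\,n_1+1}\big(|\Phi|+|\cC\mu|\big)\,dA\lesssim\int_{\{d\le2\delta\}}\big(1+|\cC\mu|\big)\,dA.$$
The right side tends to $0$ with $\delta$. Therefore $\int\psi_j\,\mu\,dA=0$ for every $j$. Dominated convergence gives $\int\mu\,dA=0$, that is, $\ell(h)=0$. \qed

\section{\bf Proof of Proposition \ref{contin}.}\label{s5}

We use the classical continuation of the Carleman transform, as in \cite{Dom2,TW}, written in terms of $\db$. Let $f\in\cI\setminus\{0\}$. Let $F$ and $H$ be the extensions of $f$ and $h$ given by Lemma \ref{ext}; they need not come from the same rescaling of $M$. As $\cI$ is an ideal, $\Phi_f=0$. So $\cC\mu_f=Fg$ on $\D_e$. On the open set $\{F\neq0\}$ define
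\begin{equation}\label{cont}
\Theta_f:=\frac HF\,\cC\mu_f-\cC\mu_h.
\end{equation}
The function $H/F$ is locally Lipschitz there, and $\db(H/F)=0$ almost everywhere on $\overline\D$. Hence, in the sense of distributions,
$$\db\Theta_f=\Big(Fg\,\db\frac HF+\frac HF\,g\,\db F-g\,\db H\Big)\mathbf 1_{\D_e}=0.$$
Thus $\Theta_f$ is analytic on $\{F\ne0\}$. It is meromorphic in $\D$, and by \eqref{pompeiu} it agrees with $\Phi_h$ outside the disk. For any two nonzero functions of $\cI$ there is a point of $\T$ where neither vanishes. By continuation through that point, the restriction of $\Theta_f$ to $\D$ does not depend on $f$. We call it $\Theta$.

\smallskip
\textit{The inner factor.} For $\lambda\in\D$, the function $z\mapsto(\lambda-z)^{-1}$ is the Poisson integral in $\D_e$ of its values on $\T$. So in $\D$ the functions $\cC\mu_f$ and $\cC\mu_h$ are Cauchy integrals of finite measures on $\T$, and they belong to $H^{1/2}$. With $U:=U_\cI$,
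$$\frac fU\,\Theta=\frac hU\,\cC\mu_f-\frac fU\,\cC\mu_h\in H^{1/2}.$$
Hence $\Theta$ has bounded characteristic. If $\Theta\neq0$, the inner denominator in its reduced canonical factorization divides $U_f/U$ for every $f\in\cI\setminus\{0\}$. By the definition of $U$ this denominator is constant. So $\Theta\in N^+$.

\smallskip
\textit{Zeros of finite order.} Let $\xi\in\T\setminus E$, and choose $f\in\cI$ with $\nu_f(\xi)=\nu_\cI(\xi)=:j$. By \eqref{taylor}, $|F|\gtrsim|z-\xi|^j$ and $|H|\lesssim|z-\xi|^j$ near $\xi$. So $\Theta_f$ is analytic in a punctured neighborhood of $\xi$, and $|\Theta_f|\lesssim|\cC\mu_f|+|\cC\mu_h|$ there. For any integrable $\mu$ with compact support, Fubini's theorem and dominated convergence give
$$\int_{|z-\xi|<r}|\cC\mu|\,dA\lesssim r\int\min\Big(1,\frac r{|z-\xi|}\Big)|\mu(z)|\,dA(z)=o(r),\qquad r\to0.$$
It follows that all Laurent coefficients of negative index of $\Theta_f$ at $\xi$ vanish. Therefore $\Phi_h$ and $\Theta$ continue each other analytically across every point of $\T\setminus E$. \qed

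\section{\bf Proof of Theorem \ref{main3}.}\label{s6}

We first show that $u/V$ is bounded, and then that a positive bound can always be improved. We write $D(z,r)$ for the open disk of center $z$ and radius $r$. Fix $\sigma\ge1$ such that
\begin{equation}\label{doubling}
\phi(\kappa t)\lesssim\kappa^{-\sigma}\phi(t),\qquad0<\kappa\le1,\ t>0.
\end{equation}

\subsection{Some properties of subharmonic functions}
The following remark is used repeatedly. If $Y$ is continuous on an open set, with values in $[0,+\infty]$, and is superharmonic on $\{Y<m\}$ for a finite constant $m$, then $\min(Y,m)$ is superharmonic on the whole set.

In particular $\min(V,m)$ is superharmonic in $\D$ for every $m$. Letting $m\to\infty$, we get
\begin{equation}\label{poisson}
V\in L^1(\T),\qquad\cP[V]\le V\quad\text{in }\D.
\end{equation}
Note also that $V=+\infty$ on $E$ and on $\overline\Sigma\cap\T$, by (b).

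\begin{lem}\label{spread}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $Y\ge0$ be continuous and superharmonic in $D(z,2r)$. If $Y\ge m$ on a continuum $K\subset\overline{D(z,r)}$ of diameter at least $r/2$, then $Y\ge c_0m$ on $\overline{D(z,r)}$.
\end{lem}

\begin{proof}
Take $z=0$ and $r=1$. The logarithmic capacity of $K$ is at least $1/8$. So the Green potential in $D(0,2)$ of its equilibrium probability measure is at most $\log24$ everywhere. This potential is at least $\log(5/4)$ on the closed unit disk. Apply the minimum principle in $D(0,2)\setminus K$.
\end{proof}

The next lemma is an elementary case of the Levinson--Sj\"oberg theorem, see \cite{Dom1}.

\begin{lem}\label{levinson}
Let $r\le1/4$, and let $v\ge0$ be continuous and subharmonic near $\overline{D(z,2r)}$. If $v\le B(r/|y|)^\sigma$ on $D(z,2r)\setminus\T$, then $v\le C_\sigma B$ on $\overline{D(z,r)}$.
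\end{lem}

\begin{proof}
Let $(2r-|\lambda-z|)^\sigma v(\lambda)$ attain its maximum on $\overline{D(z,2r)}$ at $\lambda_0$. We may assume the maximum is positive. Put $s:=(2r-|\lambda_0-z|)/2$. On $D(\lambda_0,s)$ we have $v\le2^\sigma v(\lambda_0)$, and the set $\{|y|<\eta s\}$ occupies a proportion at most $C\eta$ of this disk. Hence
$$v(\lambda_0)\le C\eta2^\sigma v(\lambda_0)+B\big(r/(\eta s)\big)^\sigma.$$
For small $\eta$ this gives $s^\sigma v(\lambda_0)\lesssim Br^\sigma$, and the lemma follows.
\end{proof}

\subsection{Boundedness of $u/V$}
Let $\pi_V$ be the probability measure on $\T$ proportional to $V|d\xi|$, and let $w:=u/V\in L^1(\pi_V)$. Consider the maximal function relative to $\pi_V$,
$$\cM w(\xi):=\sup_I\frac1{\pi_V(I)}\int_Iw\,d\pi_V,$$
where $I$ runs over the arcs centered at $\xi$. The Poisson kernel is a positive superposition of indicator functions of centered arcs, so
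\begin{equation}\label{max}
\cP[u](t\xi)\le\cM w(\xi)\,\cP[V](t\xi),\qquad0\le t<1.
\end{equation}
The point of the next lemma is that its exponent is less than one.

\begin{lem}\label{sublinear}
Let $\theta:=\sigma/(1+\sigma)$. For $1\le|z|<2$, $z\notin E$,
$$u(z)\lesssim\big(1+\cM w(z/|z|)\big)^\theta\,V(z).$$
\end{lem}

\begin{proof}
Put $\xi:=z/|z|$ and $m:=1+\cM w(\xi)$. We may assume that $m$ and $V(z)$ are finite. Let $L$ be a large constant, independent of $z$. By (a) and \eqref{doubling} there is $r<d(z)/12\le1/4$ with
$$\phi(r)=LV(z).$$
Set $\kappa:=\frac14m^{-1/(1+\sigma)}$. Then
\begin{equation}\label{balance}
\phi(\kappa r)+\kappa mV(z)\lesssim m^\theta V(z).
\end{equation}

\textit{Case A.} Suppose that $y(z)\ge\kappa r$. Then $u(z)\lesssim\phi(\kappa r)$, and \eqref{balance} gives the result.

\textit{Case B.} Suppose that $y(z)<\kappa r$. On $\Sigma\cap D(z,2r)$ we have $V\gtrsim\phi(3r)\gtrsim LV(z)$, with constants independent of $L$. We fix $L$ so large that $V\ge17V(z)$ there. Then $\min(V,17V(z))$ is superharmonic in $D(z,2r)$.

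This disk contains $D(z_0,r/2)$, where $z_0:=(1-r)\xi$. On the smaller disk $V\ge\frac13\cP[V](z_0)$, by \eqref{poisson} and Harnack's inequality. The mean value inequality gives
$$V(z)\ge\tfrac1{16}\min\big(\tfrac13\cP[V](z_0),\,17V(z)\big).$$
Hence $\cP[V](z_0)\le48V(z)$, an estimate in the spirit of the necessary condition in \cite{Hru}. By \eqref{max}, $\cP[u](z_0)\le48mV(z)$.

Harnack's inequality now gives $u\le\cP[u]\lesssim mV(z)\,r/|y|$ on $\D\cap D(z,2r)$. On $\D_e\cap D(z,2r)$ we have $u\lesssim\phi(y)\lesssim V(z)(r/y)^\sigma$. By Lemma \ref{levinson},
\begin{equation}\label{local}
u\lesssim mV(z)\qquad\text{on }\overline{D(z,r)}.
\end{equation}

On the domain $D':=D(z,r)\cap\{|\lambda|<1+\kappa r\}$, introduce real coordinates by $\lambda\bar\xi=1+\kappa r-X+iY$. Then $0\le X\le2r$. The harmonic function
$$k(\lambda):=(Y^2-X^2+4rX)/r^2$$
therefore satisfies $k\ge(X^2+Y^2)/r^2$ on $\overline{D'}$. In particular $k\ge9/16$ on the part of $\partial D'$ where $|\lambda-z|=r$. On the rest of $\partial D'$ we have $u\lesssim\phi(\kappa r)$. By \eqref{local} and the maximum principle,
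$$u\lesssim\phi(\kappa r)+mV(z)\,k\qquad\text{in }D'.$$
Since $k(z)\le4\kappa$, the lemma follows from \eqref{balance}.
\end{proof}

\begin{lem}\label{bounded}
The function $u/V$ is bounded on $\C\setminus E$.
\end{lem}

\begin{proof}
Lemma \ref{sublinear} gives $w\lesssim(1+\cM w)^\theta$ almost everywhere on $\T$. The maximal operator of any measure on the circle is of weak type $(1,1)$ with an absolute constant. So it is bounded on $L^p(\pi_V)$ for $p>1$, with norm bounded uniformly for $p\ge2$.

The weak type estimate gives $\cM w\in L^p(\pi_V)$ for $p<1$, hence $w\in L^p(\pi_V)$ for $p<1/\theta$. Moreover, if $w\in L^p(\pi_V)$ with $p>1$, then $w\in L^{p/\theta}(\pi_V)$. So $w\in L^p(\pi_V)$ for all finite $p$, and
$$\|w\|_{L^p(\pi_V)}\le C\big(1+\|w\|_{L^p(\pi_V)}\big)^\theta,\qquad p\ge2,$$
with $C$ independent of $p$. As $\theta<1$, the function $w$ is essentially bounded, and $\cM w$ is bounded everywhere. Lemma \ref{sublinear} now bounds $u/V$ for $|z|\ge1$. In $\D$ we use $u\le\cP[u]$ and \eqref{poisson}.
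\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Suppose that $u\not\equiv0$. By Lemma \ref{bounded} we may multiply $u$ by a constant so that $\sup u/V=1$. Then $Z:=V-u$ is nonnegative and continuous on $\C\setminus E$, superharmonic on $O$, and equal to $V$ on $\Sigma$. We shall prove that
\begin{equation}\label{goal}
u(z)\le C_3Z(z),\qquad1\le|z|<2,\quad z\notin E.
\end{equation}
This gives $u\le\frac{C_3}{1+C_3}V$ for $|z|\ge1$, and then in $\D$ by \eqref{poisson}, contradicting $\sup u/V=1$.

Fix $z$ as in \eqref{goal}, and put $\xi:=z/|z|$ and $\delta:=d(z)$. Choose $\zeta\in E$ with $|z-\zeta|=\delta$. Join $(1+\delta)\zeta$ to $(1+\delta)\xi$ by the shorter arc of the circle $|\lambda|=1+\delta$, and continue radially to $z$. This path has length $O(\delta)$. Its open $\delta$-neighborhood misses $E$ and lies in $\{y<2\delta\}$.

By (b), for a small constant $c$ the function $\min(Z,c\phi(\delta))$ is superharmonic in this neighborhood, and equals $c\phi(\delta)$ on the part of the ray through $\zeta$ lying in it. We apply Lemma \ref{spread}, with $r=\delta/2$, along a chain of boundedly many disks centered on the path. This gives
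\begin{equation}\label{teeth}
Z(z)\gtrsim\phi(\delta).
\end{equation}
Let $\varepsilon>0$ be a small constant, to be chosen independently of $z$.

\textit{Case A.} Suppose that $\varepsilon u(z)\le\phi(\delta/4)$. Then \eqref{goal} follows from \eqref{teeth} and \eqref{doubling}.

\textit{Case B.} Suppose that $\varepsilon u(z)>\phi(\delta/4)$. Choose $r<\delta/4$ with $\phi(r)=\varepsilon u(z)$. If $y(z)\ge r$, then $u(z)\lesssim\phi(r)=\varepsilon u(z)$, which is impossible for small $\varepsilon$. So $y(z)<r$. By (b), there is $c_1>0$, independent of $\varepsilon$, such that $Z\ge c_1\varepsilon u(z)$ on $\Sigma\cap D(z,2r)$. Hence both
$$Y_1:=\min\Big(V+\frac Z{c_1\varepsilon},\,u(z)\Big)\qquad\text{and}\qquad Y_2:=\min\Big(\frac Z{c_1\varepsilon},\,u(z)\Big)$$
are superharmonic in $D(z,2r)$.

By the maximum principle, the open set $\{u>u(z)/2\}$ contains a path from $z$ to the circle $|\lambda-z|=r$. On this path $Y_1\ge u(z)/2$, because $V\ge u$. Lemma \ref{spread} gives $Y_1\ge c_0u(z)/2$ on $\overline{D(z,r)}$.

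On the segment $K:=\{z+t\xi:r/2\le t\le r\}$, condition (b) gives $V\lesssim\phi(r)=\varepsilon u(z)$. We fix $\varepsilon$ so small that $V\le c_0u(z)/4$ on $K$. Then $Y_2\ge c_0u(z)/4$ on $K$, and a second application of Lemma \ref{spread} yields
$$Z(z)\ge c_1\varepsilon\,Y_2(z)\ge\tfrac14c_0^2c_1\varepsilon\,u(z).$$
This proves \eqref{goal}, and with it the theorem. \qed

\end{document}
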